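\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\NNIL}{\mathsf{NNIL}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\parr}{\mathsf{par}}
\newcommand{\varr}{\mathsf{var}}
\newcommand{\NP}{\NNIL(\parr)}
\newcommand{\AR}{\mathsf{AR}_{\parr}}
\newcommand{\adm}{\mathrel{{|}\!{\sim}_{\sfN}}}
\newcommand{\pto}{\xrightarrow{\parr}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\Wb}{W^{\mathfrak b}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\NN}{\mathscr{N}}

\begin{document}
\title{Relative admissibility in intuitionistic logic:\\
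a short proof of completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mojtahedi introduced the system $\AR$ to axiomatize the rules of intuitionistic
logic that are admissible relative to $\NNIL$ formulas in the parameters. We give
a short, self-contained proof of its completeness and of the accompanying semantic
characterizations. The proof uses spare parameters to name sets of subformulas.
Spare parameters cannot be avoided: the theorem was stated for a finite language,
and in that form it is false. For finite languages we supply the missing axiom
schema and prove completeness by the same method.
\end{abstract}
\tableofcontents

\section{Introduction}
\citet{Ghil} proved that a formula of intuitionistic propositional logic $\IPC$ is
projective exactly when its finite Kripke models can always be extended by a new
root, and concluded that unification in $\IPC$ is finitary. His theorem also
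governs the admissible rules of $\IPC$, those under which its theorems are closed.
Admissibility was known to be decidable \citep{Ryb}, and \citet{Iem,IemT} used
projectivity to show that Visser's rules generate all admissible rules.

\citet{Moj} relativizes these results to $\NNIL$, the class of formulas with no
nested implications to the left \citep{NNIL}. Atoms are divided into variables and
parameters, and substitutions fix the parameters. A rule $A/B$ is
\emph{$\sfN$-admissible} if $C\vdash\theta(A)$ implies $C\vdash\theta(B)$ for all
substitutions $\theta$ and all $\NNIL$ formulas $C$ in the parameters. The main
theorem of that paper (Theorem~4.15), intended for use in the provability logic of
Heyting Arithmetic \citep{PLHA}, asserts the equivalence of four conditions:
(1)~$A\rhd B$ is derivable in a system $\AR$; (2)~$A/B$ is $\sfN$-admissible;
(3)~$B$ holds in all stable subextendible classes of models of $A$; (4)~$B$ holds
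in all good $\AR$-models of $A$.

We know of no argument for this theorem other than the original one. It passes
through the Kripke characterization of $\NNIL$, a decomposition of $\NNIL$ formulas
into prime components, a characterization of relative projectivity, bounded
bisimulations and their characteristic formulas, and a selective filtration.
\citet{MP} generalize the results on projectivity, again using bounded
bisimulations, but not the axiomatization.

\emph{As printed, the theorem is false}, so it has to be corrected before it can be
proved. Its language is finite, and if $p$ is the only parameter, then
\[
\frac{p\to(x\vee\neg x)}{(p\to x)\vee(p\to\neg x)}
\]
is $\sfN$-admissible but not derivable. There are also two smaller problems. The
restriction to good models in (4) is too strong, and the maps between models in (3)
must not be required to be injective. Section~\ref{sec-counter} gives a
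counterexample for each of the three points.

Our main result, Theorem~\ref{main}, is the equivalence of the four conditions, with
(3) and (4) so corrected, for the unchanged system $\AR$. It holds whenever there
are infinitely many parameters, as in the language of \citep[Section~2.1]{PLHA}, or
merely enough of them. None of the five steps listed above is needed. The only
facts we import are Kripke completeness of $\IPC$ and the prime filter theorem.

The idea is as follows. We imitate an $\AR$-model of $A$ on a finite tree by giving
the root the variables of a suitable tight predecessor. Tight predecessors are
available only above a single base node, and the parameters of $A$ do not tell us
which base node to use. So we record this information in fresh parameters, one for
each set of subformulas of $A$. The list of the possible values of the parameters
is a $\NNIL$ formula $C$, and Ghilardi's substitution supplies $\theta$.

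The same lemmas settle the finite case. Theorem~\ref{finite} keeps the original
language and adds one axiom schema. Without parameters it is Iemhoff's theorem. We
also obtain short proofs of the other two principal results of \citep{Moj}, on
relative projectivity and on projective resolutions (Theorems~\ref{proj}
and~\ref{resol}). Theorem~\ref{main} depends on none of this. Its whole proof is in
Sections~\ref{sec-prelim}, \ref{sec-ext} and \ref{sec-system}--\ref{sec-main}.

Several ingredients are known, and we reprove them so that no work is hidden.
Lemma~\ref{reflect} goes back to \citep{NNIL}; for monotone maps see
\citep{BdJ,IJY}. Lemma~\ref{shape} is an explicit form of
\citep[Theorem~7.1.2]{NNIL}. Lemma~\ref{ghil} is Ghilardi's argument, in the
relative form of \citep[Theorem~4.2]{MP}. The verification of Visser's axiom in
Lemma~\ref{sound} and the canonical model of Lemma~\ref{canon} follow
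\citep{IemT,Moj}. Working with sets of subformulas instead of bounded bisimulations
is in the tradition of \citep{Ryb,Jer}. What we believe to be new is the
construction in Theorem~\ref{main}, the additional axiom, and the counterexamples.

\section{Preliminary definitions and facts}\label{sec-prelim}
We fix notation and prove two small lemmas on Kripke models.

\subsection{Language and substitutions}
Formulas are built with $\wedge,\vee,\to,\bot,\top$ from disjoint, finite or
countable sets $\varr$ of variables and $\parr$ of parameters. We put
$\bigwedge\emptyset:=\top$ and $\bigvee\emptyset:=\bot$, and write $\vdash$ for
derivability in $\IPC$ and $\sub(A)$ for the set of subformulas of $A$.
Substitutions stay within the language and fix every parameter. A substitution
$\theta$ is \emph{$D$-identity} if $D\vdash x\leftrightarrow\theta(x)$ for all
variables $x$, and hence $D\vdash E\leftrightarrow\theta(E)$ for all formulas $E$.

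\subsection{Kripke models}
Models are partially ordered by $\le$, and ``above'' includes equality. We write
$M_w$ for the part of $M$ above $w$, and $M\Vdash E$ if all nodes of $M$ force $E$.
The \emph{colour} $\col(w)$ is the set of parameters forced at $w$. The model
$\theta(M)$ has the frame of $M$, and an atom $a$ holds in it where $\theta(a)$
holds in $M$. The same is then true of all formulas, and colours are unchanged.

A \emph{tree} is a model on a finite rooted tree, taken up to isomorphism. The
letters $K$ and $L$ always denote trees. We write $K\Vdash^-E$ if all nodes other
than the root force $E$. A \emph{variant} of $K$ is a tree that differs from $K$ at
most in the variables forced at the root.

A \emph{prime theory} is a consistent, deductively closed set of formulas that
contains a disjunct of each of its disjunctions. We use Kripke completeness in two
standard forms \citep[Chapter~2]{TD}. First, $E\vdash F$ iff every tree forcing $E$
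forces $F$. Second, the prime theories that include a given one, ordered by
inclusion, form a model in which every node forces exactly its members.

\subsection{$\NNIL$ formulas and relative admissibility}
$\NP$ is the set of variable-free formulas in which no antecedent of an implication
contains an implication. We write $A\adm B$ if $C\vdash\theta(A)$ implies
$C\vdash\theta(B)$ for every $C\in\NP$ and every substitution $\theta$.

Write $K\preceq M$ if there is a monotone, colour-preserving map from $K$ to $M$.

\begin{lemma}\label{reflect}
If $C\in\NP$, $K\preceq M$ and $M\Vdash C$, then $K\Vdash C$.
\end{lemma}
\begin{proof}
Let $f$ be the map. We show by induction on $C$ that $f(w)\Vdash C$ implies
$w\Vdash C$. Only $C=E\to F$ needs an argument. If $u\ge w$ forces $E$, then so does
$f(u)\ge f(w)$, since $E$ has no implications or variables. Hence $f(u)\Vdash F$,
and so $u\Vdash F$.
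\end{proof}

Let $M$ be rooted and let $\FF$ be a finite, possibly empty, set of trees
$\preceq M$. A \emph{sum of $\FF$ over $M$} is a tree obtained by placing a new root,
coloured like the root of $M$, below disjoint copies of the members of $\FF$. Sums
exist, any two are variants of each other, and each is $\preceq M$. A class $\CC$ of
trees is
\begin{itemize}
\item \emph{stable} if $K_w\in\CC$ for every $K\in\CC$ and every node $w$ of $K$;
\item \emph{subextendible} if, for every $K\in\CC$ and every finite set
$\FF\subseteq\CC$ of trees $\preceq K$, some sum of $\FF$ over $K$ is in $\CC$.
\end{itemize}

\subsection{Types and tight predecessors}
Let $\Sigma$ be a finite set of formulas closed under subformulas. The \emph{type}
of a node is the set of members of $\Sigma$ that it forces. For $t\subseteq\Sigma$
put
\[
\chi_t:=\bigwedge t\to\bigvee(\Sigma\setminus t).
\]
Thus $w\Vdash\chi_t$ iff no node above $w$ has type $t$.

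A node $u$ is a \emph{tight predecessor} of a finite set $U$ of nodes if $u$ is a
lower bound of $U$ and every node strictly above $u$ is above a member of $U$. The
set $U$ may be empty, and it may contain $u$.

\begin{lemma}\label{copy}
Let $K$ have root $r$, and let $u$ be a tight predecessor of $U$ in some model.
Suppose that $r$ and $u$ force the same parameters from $\Sigma$, and that the types
of the members of $U$ are exactly the types of the non-root nodes of $K$. Then $K$
has a variant in which $r$ has the type of $u$.
\end{lemma}
\begin{proof}
Let $r$ force just those variables from $\Sigma$ that $u$ forces. They hold on $U$,
hence at all non-root nodes, so this defines a variant. We show by induction that
$r$ and $u$ now agree on $\Sigma$. The only nontrivial case is $E\to F$. It holds at
$r$ iff it holds at all non-root nodes and $r\Vdash E$ implies $r\Vdash F$. By
tightness, it holds at $u$ iff it holds on $U$ and $u\Vdash E$ implies $u\Vdash F$.
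The first conditions agree by assumption, and the second by the induction
hypothesis.
\end{proof}

\section{Unification to $\NNIL$}
Section~\ref{sec-ext} provides the substitution used in the main theorem. The rest
of this section concerns finite sets of parameters and can be skipped on a first
reading.

\subsection{Relative extendibility}\label{sec-ext}
Let $C\in\NP$. A formula $D$ is \emph{$C$-extendible} if $D\vdash C$ and every tree
$K$ with $K\Vdash C$ and $K\Vdash^-D$ has a variant that forces $D$.

Fix a finite set $X$ of variables containing those of $D$. List its subsets as
$Y_1,\dots,Y_s$ with larger sets first, so that $Y_j\subseteq Y_i$ implies $i\le j$.
Let $\theta_i$ send $x\in Y_i$ to $D\to x$, send $x\in X\setminus Y_i$ to
$D\wedge x$, and fix all other atoms. Each $\theta_i$ is $D$-identity, and hence so
is Ghilardi's substitution $\theta_D:=\theta_1\circ\dots\circ\theta_s$.

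\begin{lemma}\label{ghil}
If $D$ is $C$-extendible, then $\vdash\theta_D(D)\leftrightarrow C$.
\end{lemma}
\begin{proof}
Applying $\theta_D$ to $D\vdash C$ gives one direction. For the other we show, by
induction on the size of a tree $K\Vdash C$, that $K\Vdash\theta_D(D)$. Put $K^0:=K$
and $K^i:=\theta_i(K^{i-1})$. Then $K^s=\theta_D(K)$, so we need $K^s\Vdash D$. The
step from $K^{i-1}$ to $K^i$ has the following effect.
\begin{itemize}
\item[(a)] A node that forces $D$ keeps its valuation, as do the nodes above it. So
it continues to force $D$.
\item[(b)] Any other node $w$ receives $x\in X$ iff $x\in Y_i$ and, in $K^{i-1}$,
all nodes above $w$ that force $D$ also force $x$.
\end{itemize}
By the induction hypothesis $K^s\Vdash^-D$. Since $K^s\Vdash C$, some variant $K'$
of $K^s$ forces $D$. Let $Y_j$ be the set of variables from $X$ true at the root of
$K'$.

Consider a non-root node, and the first stage $i$ at which it forces $D$. By (a) its
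valuation is then final, so it includes $Y_j$. If $i>0$, then (b) gives
$Y_j\subseteq Y_i$. Hence $i\le j$ in any case, and $K^j$ agrees with $K'$ off the
root. If the root forces $D$ in $K^{j-1}$, we are done by (a). Otherwise the nodes
that force $D$ in $K^{j-1}$ are non-root nodes with their final valuation, so by (b)
the root receives exactly $Y_j$ in $K^j$. Then $K^j$ and $K'$ agree on the atoms of
$D$. So $K^j\Vdash D$, and $K^s\Vdash D$ by (a).
\end{proof}

\begin{corollary}\label{test}
If $D$ is $C$-extendible, $D\vdash A$ and $A\adm B$, then $D\vdash B$.
\end{corollary}
\begin{proof}
We have $C\vdash\theta_D(D)\vdash\theta_D(A)$, and so $D\vdash C\vdash\theta_D(B)$.
Now use that $\theta_D$ is $D$-identity.
\end{proof}

\subsection{$\sfN$-projectivity with finitely many parameters}\label{sec-shape}
Let $\parr$ be finite. For a node $w$ of colour $c$ in any model $M$ we define
$N_w\in\NP$ by recursion on $\#(\parr\setminus c)$:
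\[
N_w:=\bigwedge c\ \wedge\Bigl(\bigvee(\parr\setminus c)\to
\bigvee\{N_u: u\ge w,\ \col(u)\ne c\}\Bigr).
\]
The second conjunct is omitted if $c=\parr$. Induction along the recursion shows
that $w\Vdash N_w$, that implications in $N_w$ are nested to depth at most
$\#(\parr\setminus c)$, and that only finitely many formulas arise from all models
together. Let $\NN$ be the set of these formulas. We write $N_K$ for the formula of
the root of $K$.

\begin{lemma}\label{shape}
$K\Vdash N_w$ iff $K\preceq M_w$.
\end{lemma}
\begin{proof}
From right to left, use Lemma~\ref{reflect}. For the converse we follow the
recursion. All colours in $K$ include $c$. Send the nodes of colour $c$ to $w$. The
other nodes form disjoint subtrees $K_z$. Each $K_z$ forces some $N_u$ with $u\ge w$
and $\col(u)\ne c$, so it maps to $M_u$ by the induction hypothesis. Together these
maps witness $K\preceq M_w$.
\end{proof}

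A formula $D$ is \emph{$\sfN$-projective} if $\vdash\theta(D)\leftrightarrow C$ for
some $D$-identity $\theta$ and some $C\in\NP$. Put
$D^\ddagger:=\bigvee\{N_K:K\Vdash D\}$. A tree forces $D^\ddagger$ iff it is
$\preceq$ some tree that forces $D$. So item 3 below is what \citep{Moj} calls
$\parr$-subextendibility of $D$; on injectivity see the end of
Section~\ref{sec-counter}.

\begin{theorem}[{\citealp[Theorem~3.16]{Moj}}]\label{proj}
For finite $\parr$, the following are equivalent:
\begin{enumerate}
\item $\vdash\theta_D(D)\leftrightarrow D^\ddagger$.
\item $D$ is $\sfN$-projective.
\item $D$ is $D^\ddagger$-extendible.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\to2$ is immediate, and $3\to1$ is Lemma~\ref{ghil}.

$2\to3$: Clearly $D\vdash D^\ddagger$. Let $\theta$ and $C$ witness item 2. Then
$D\vdash\theta(D)\vdash C$, so $D^\ddagger\vdash C$ by Lemma~\ref{reflect}. Hence
$K\Vdash D^\ddagger$ implies $\theta(K)\Vdash D$. If also $K\Vdash^-D$, then
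$\theta(K)$ is a variant of $K$.
\end{proof}

\subsection{Projective resolution}
The \emph{depth} of a formula is its nesting depth of implications. With finitely
many atoms there are, up to equivalence, finitely many formulas of each depth, and
they can be listed. The same holds for $\NP$ formulas.

\begin{theorem}[{\citealp[Theorem~3.30]{Moj}}]\label{resol}
Let $\varr$ and $\parr$ be finite, and let $n$ be the maximum of $1+\#\parr$ and the
depth of $A$. One can compute a finite set $\Pi$ of pairwise incomparable
$\sfN$-projective formulas of depth at most $n$ such that $\bigvee\Pi\vdash A$ and
$A\adm\bigvee\Pi$.
\end{theorem}
\begin{proof}
Among the $\sfN$-projective formulas of depth $\le n$ that imply $A$, let $\Pi$
consist of the weakest ones, taken up to equivalence. It is computable: by
Theorem~\ref{proj}, $D$ is $\sfN$-projective iff $\theta_D(D)$ is equivalent to a
$\NP$ formula of depth $<n$.

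Suppose that $C\vdash\theta(A)$ with $C\in\NP$. Let $D$ be the conjunction of all $E$
of depth $\le n$ such that $C\vdash\theta(E)$. Then $C\vdash\theta(D)$ and
$D\vdash A$. Also $D\vdash C$, since $C$ is equivalent to $C^\ddagger$. By
Lemma~\ref{ghil} it suffices to show that $D$ is $C$-extendible, for then
$D\vdash\bigvee\Pi$.

Let $\Sigma$ be a finite subformula-closed set of formulas of depth $<n$ that
contains an equivalent of every such formula. Let $K\Vdash C$ and $K\Vdash^-D$. If a
non-root node $w$ has type $t$, then $D\nvdash\chi_t$, so $C\nvdash\theta(\chi_t)$.
Hence there is a tree $L^w\Vdash C$ such that the root of $\theta(L^w)$ has type $t$.
As $w$ forces $N_K$, which has depth $<n$, so does $L^w$. Thus $L^w\preceq K$. A sum
$L$ of the trees $L^w$ over $K$ forces $C$, and so $\theta(L)\Vdash D$.

By Lemma~\ref{copy}, $K$ has a variant $K'$ all of whose types occur in $\theta(L)$.
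So an atom, or an implication of depth $\le n$, that is valid in $\theta(L)$ is valid
in $K'$. Since $D$ is built from such formulas with $\wedge,\vee,\bot,\top$, we get
$K'\Vdash D$.
\end{proof}

\section{$\NP$-admissible rules}
We prove soundness for classes of trees, construct the canonical model, and then
connect the two by the construction described in the introduction. Until
Section~\ref{sec-finite}, the set $\parr$ may be infinite.

\subsection{The system $\AR$ and its soundness}\label{sec-system}
Let $G\pto E$ stand for $E$ if $E\in\parr\cup\{\bot\}$, and for $G\to E$ otherwise.
The system $\AR$ of \citep{Moj} has the axioms
\begin{itemize}
\item[$\mathsf{Ax}$:] $A\rhd B$, whenever $A\vdash B$;
\item[$\mathsf{V}$:] $\bigl(G\to\bigvee_{i=n+1}^{n+m}E_i\bigr)\rhd
\bigvee_{i=1}^{n+m}(G\pto E_i)$, where $G=\bigwedge_{i=1}^n(E_i\to F_i)$;
\end{itemize}
and the following rules, in which $p\in\parr$:
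\begin{gather*}
\frac{A\rhd B\qquad A\rhd C}{A\rhd(B\wedge C)}\ \text{Conj}\qquad\qquad
\frac{A\rhd B\qquad B\rhd C}{A\rhd C}\ \text{Cut}\\[2mm]
\frac{B\rhd A\qquad C\rhd A}{(B\vee C)\rhd A}\ \text{Disj}\qquad\qquad
\frac{A\rhd B}{(p\to A)\rhd(p\to B)}\ \text{Mont}
\end{gather*}

\begin{lemma}[Soundness]\label{sound}
If $\AR\vdash A\rhd B$, then $B$ is valid in every stable subextendible class $\CC$
of trees in which $A$ is valid.
\end{lemma}
\begin{proof}
Let $\CC$ be any stable subextendible class. For $K\in\CC$, let $T(K)$ be the set of
formulas valid in all $L\in\CC$ with $L\preceq K$. It suffices to show, by induction
on the derivation of $A\rhd B$, that $A\in T(K)$ implies $B\in T(K)$ for all
$K\in\CC$. The cases $\mathsf{Ax}$, Conj and Cut are immediate.
\begin{itemize}
\item Disj: It is enough that $E,F\notin T(K)$ implies $E\vee F\notin T(K)$. Take a
witness for each of $E$ and $F$. Some sum of the two over $K$ is in $\CC$, and it
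refutes $E\vee F$.
\item Mont: Let $(p\to A)\in T(K)$, and let $w$ force $p$ in some $L\in\CC$ with
$L\preceq K$. Then $L_w\in\CC$. Every tree $\preceq L_w$ forces $p$ and is
$\preceq K$, so $A\in T(L_w)$. By the induction hypothesis $w\Vdash B$.
\item $\mathsf V$: Suppose that no $G\pto E_i$ is in $T(K)$. If
$E_i\in\parr\cup\{\bot\}$, then $E_i$ fails at the root of $K$. For every other $i$,
stability gives $L^i\in\CC$ with $L^i\preceq K$, $L^i\Vdash G$ and $L^i\nVdash E_i$.
Let $L\in\CC$ be a sum of these trees over $K$. Its root refutes every $E_i$, and
$L\Vdash^-G$. Hence $L\Vdash G$, and $L$ refutes the left side of $\mathsf V$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{classes}
If $B$ is valid in every stable subextendible class of trees in which $A$ is valid,
then $A\adm B$.
\end{lemma}
\begin{proof}
Let $C\vdash\theta(A)$ with $C\in\NP$. The class $\{\theta(K):K\Vdash C\}$ is stable
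and validates $A$. It is also subextendible. Indeed, let $K$ and finitely many $L^i$
force $C$, with $\theta(L^i)\preceq\theta(K)$. Then $L^i\preceq K$. A sum $L$ of the
$L^i$ over $K$ forces $C$ by Lemma~\ref{reflect}, and $\theta(L)$ is a sum of the
$\theta(L^i)$ over $\theta(K)$. So the class validates $B$, which means that
$C\vdash\theta(B)$.
\end{proof}

\subsection{$\AR$-models}
As in \citep{Moj}, an \emph{$\AR$-model} is a rooted model, possibly infinite, with a
set $\Wb$ of \emph{base nodes} that contains the root and satisfies two conditions.
\begin{itemize}
\item[(M1)] If $v\in\Wb$, then every finite set of nodes above $v$ has a tight
predecessor $u\ge v$ with $\col(u)=\col(v)$.
\item[(M2)] If $v\in\Wb$ and $w\ge v$, then there is $v'\in\Wb$ with $v\le v'\le w$
and $\col(v')=\col(w)$.
\end{itemize}
Let $\mathsf S$ be $\AR$ or an extension of it by axioms. A prime theory $v$ is
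\emph{closed} if $E\in v$ and $\mathsf S\vdash E\rhd F$ imply $F\in v$.

\begin{lemma}[Canonical model]\label{canon}
If $\mathsf S\nvdash A\rhd B$, then some closed prime theory $w_0$ contains $A$ but
not $B$. The prime theories that include $w_0$ form an $\AR$-model of $A$ that
refutes $B$.
\end{lemma}
\begin{proof}
By $\mathsf{Ax}$, Conj, Disj and Cut, the formulas ordered by provable $\rhd$ form,
up to equivalence, a bounded distributive lattice. The prime filter theorem
therefore gives the following \emph{separation} property. If $\mathsf S$ proves no
$\bigwedge\Gamma_0\rhd\bigvee\Delta_0$ with finite $\Gamma_0\subseteq\Gamma$ and
$\Delta_0\subseteq\Delta$, then some closed prime theory includes $\Gamma$ and is
disjoint from $\Delta$. The same holds for $\vdash$ and arbitrary prime theories.
Separation yields $w_0$. We take the closed nodes as base nodes.

(M2): We separate $v\cup\col(w)$ from the complement of $w$. If this were impossible,
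$\mathsf S$ would prove $(E\wedge\bigwedge P)\rhd F$ for some $E\in v$, finite
$P\subseteq\col(w)$ and $F\notin w$. Applying Mont once for each member of $P$, and
then $\mathsf{Ax}$ and Cut, we get $E\rhd(\bigwedge P\to F)$. Thus
$(\bigwedge P\to F)\in v\subseteq w$, and so $F\in w$, a contradiction.

(M1): Let $U$ be a finite set of nodes above $v$. Let $Y:=\bigcap U$, which is the
set of all formulas if $U=\emptyset$, and put
\[
Z:=\{E:E\notin Y\}\cup(\parr\setminus v)\cup\{\bot\},\qquad
\Gamma:=v\cup\{E\to F:E\in Z,\ F\in Y\}.
\]
No disjunction of members of $Z$ follows from $\Gamma$ in $\IPC$. Otherwise $v$
contains the left side of an instance of $\mathsf V$ with all $E_i\in Z$ and all
$F_i\in Y$, and hence contains some $G\pto E_i$. As $v\subseteq Y$ and $G\in Y$, we
get $E_i\in Y$. So $E_i$ is $\bot$ or a parameter outside $v$. But then $G\pto E_i$
is $E_i$, which is not in $v$.

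By separation and Zorn's lemma, there is a maximal prime theory $u\supseteq\Gamma$
disjoint from $Z$. Then $v\subseteq u\subseteq Y$ and $\col(u)=\col(v)$. A prime
theory $w\supsetneq u$ meets $Z$, so it includes $Y$. Hence it includes a member of
$U$: otherwise we could pick a formula outside $w$ from each member, and their
disjunction would be in $Y\setminus w$. So $u$ is a tight predecessor of $U$.
\end{proof}

\subsection{$\sfN$-admissibility}\label{sec-main}
\begin{theorem}\label{main}
Suppose that $\parr$ is infinite, or just that at least $2^{\#\sub(A)}$ parameters
occur in neither $A$ nor $B$. Then the following are equivalent:
\begin{enumerate}
\item $\AR\vdash A\rhd B$.
\item $A\adm B$.
\item $B$ is valid in every stable subextendible class of trees in which $A$ is
valid.
\item $B$ is valid in every $\AR$-model of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\to3$, $3\to2$ and $4\to1$ are Lemmas~\ref{sound}, \ref{classes}
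and~\ref{canon}.

$2\to4$: Let $M$ be an $\AR$-model of $A$ with root $w_0$. Take types with respect to
$\Sigma:=\sub(A)$, and let $P$ be the set of parameters of $A$. Choose distinct
parameters $q_t$, for $t\subseteq\Sigma$, that occur in neither $A$ nor $B$, and let
$Q$ be the set of them. Give each base node $v$ the \emph{label}
\[
\ell(v):=(\col(v)\cap P)\cup\{q_t:v\Vdash\chi_t\}.
\]
Let $C$ be the conjunction of the formulas
$\bigwedge s\to\bigvee((P\cup Q)\setminus s)$ for all $s\subseteq P\cup Q$ that are
not labels. Then $C\in\NP$, and $C$ is valid in a model iff the members of $P\cup Q$
true at each node form a label. Put
\[
D:=C\wedge A\wedge\bigwedge_{t\subseteq\Sigma}(q_t\to\chi_t).
\]

\emph{Step 1: $D$ is $C$-extendible.} Let $K\Vdash C$ and $K\Vdash^-D$, and let the
root $r$ of $K$ carry the label $\ell(v)$. A non-root node of type $t$ refutes
$\chi_t$, hence refutes $q_t$. So $q_t\notin\ell(v)$, which means that some node of
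$M$ above $v$ has type $t$. Choose such a node for each non-root node of $K$. By (M1)
the chosen nodes have a tight predecessor $u\ge v$ of the same colour as $v$. By
Lemma~\ref{copy}, $K$ has a variant $K'$ in which $r$ has the type of $u$.

Now every type that occurs in $K'$ occurs above $v$. Hence $K'\Vdash A$. Also, if
$r\Vdash q_t$, then $v\Vdash\chi_t$, and so $K'\Vdash\chi_t$. Since still
$K'\Vdash C$ and $K'\Vdash^-D$, we have $K'\Vdash D$.

By Step 1 and Corollary~\ref{test}, $D\vdash B$.

\emph{Step 2: $M\Vdash B$.} Let $M^*$ consist of the pairs $(v,w)$ with $v\in\Wb$,
$v\le w$ and $\col(v)=\col(w)$, ordered componentwise. Let $(v,w)$ force $q_t$ iff
$v\Vdash\chi_t$, and any other atom iff $w$ does. The projection $(v,w)\mapsto w$ is
monotone, and by (M2) every $w'\ge w$ is the projection of a pair above $(v,w)$. So,
by induction, $(v,w)$ and $w$ agree on all formulas in which no member of $Q$ occurs.

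In particular $M^*\Vdash A$. The pair $(v,w)$ carries the label $\ell(v)$, so
$M^*\Vdash C$. If $(v,w)\Vdash q_t$, then $\chi_t$ holds at $v$, hence at $w$, hence
at $(v,w)$. Thus $M^*\Vdash D$. It follows that $(w_0,w_0)\Vdash B$, and so
$w_0\Vdash B$.
\end{proof}

\subsection{$\sfN$-admissibility with finitely many parameters}\label{sec-finite}
Let $\parr$ be finite. Without spare parameters we cannot label the base nodes, and a
further axiom is needed. For $N\in\NN$ (Section~\ref{sec-shape}), put
$\beta_N:=\bigvee\{N'\in\NN:N\nvdash N'\}$. The axiom is
\[
\mathsf{Split}:\qquad
\bigl(N\to(E\vee F)\bigr)\rhd\bigl((N\to E)\vee(N\to F)\vee\beta_N\bigr)
\qquad(N\in\NN).
\]
Note that $w\nVdash\beta_{N_w}$ for every node $w$: if $w\Vdash N'$ with $N'\in\NN$,
then $N_w\vdash N'$ by Lemmas~\ref{shape} and~\ref{reflect}. Call a model
\emph{directed} if, for each node $w$, every finite set of nodes forcing $N_w$ has a
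lower bound of colour $\col(w)$. This is a weakening of goodness (see
Example~\ref{ex-good}).

\begin{theorem}\label{finite}
For finite $\parr$ and all $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $\AR+\mathsf{Split}\vdash A\rhd B$.
\item $A\adm B$.
\item $B$ is valid in every stable subextendible class of trees in which $A$ is
valid.
\item $B$ is valid in every directed $\AR$-model of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\to3$: We add one case to the proof of Lemma~\ref{sound}. Let $N=N_w$ for a node
$w$ of a model $M$, and suppose that none of $N\to E$, $N\to F$ and $\beta_N$ is in
$T(K)$. Since $N_K\in T(K)$, it is not a disjunct of $\beta_N$, so $N\vdash N_K$. By
stability, $\CC$ contains two trees that force $N$ and refute $E$ and $F$
respectively. Let $L$ be a sum of them over $M_w$. Then $L\Vdash N$, so $L\preceq K$
by Lemma~\ref{shape}. If $u$ is the image of its root, then $L$ is also a sum of the
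two trees over $K_u\in\CC$. So $\CC$ contains a variant of $L$. This variant is
$\preceq K$ and refutes $N\to(E\vee F)$.

$3\to2$: Lemma~\ref{classes}.

$2\to4$: Let $M$ be a directed $\AR$-model of $A$ with root $w_0$. Let $\Sigma$
consist of the subformulas of $A$ and of the members of $\NN$. Put $C:=N_{w_0}$, and
let $D$ be the conjunction of the $\chi_t$ for all $t\subseteq\Sigma$ that do not
occur as types in $M$. Then $M\Vdash D$ and $D\vdash A\wedge C$. By
Corollary~\ref{test} it suffices to show that $D$ is $C$-extendible.

Let $K\Vdash C$ and $K\Vdash^-D$. Then $K\preceq M$. If $w$ is the image of the root,
then $K\Vdash N_w$. For each non-root node of $K$ choose a node of $M$ of the same
type. The chosen nodes force $N_w$, so they have a lower bound of colour $\col(w)$.
By (M2), applied to $w_0$, we may take it to be a base node. By (M1) they have a tight
predecessor of that colour. Lemma~\ref{copy} gives a variant of $K$ all of whose types
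occur in $M$, and this variant forces $D$.

$4\to1$: We show that the model of Lemma~\ref{canon} for
$\mathsf S=\AR+\mathsf{Split}$ is directed. Given a node $w$, let
$u:=\{E:(N_w\to E)\in w_0\}$. This set is deductively closed and includes
$w_0\cup\col(w)$. It is included in every node that forces $N_w$, and in particular
in $w$. Since $\beta_{N_w}\notin w$ and $w_0\subseteq w$, the axiom $\mathsf{Split}$
makes $u$ prime. So $u$ is a node of colour $\col(w)$ below all nodes that force
$N_w$.
\end{proof}

If $\parr=\emptyset$, then $\NN=\{\top\}$, the axiom $\mathsf{Split}$ is a case of
$\mathsf{Ax}$, and $\adm$ is ordinary admissibility. So Theorem~\ref{finite} contains
the completeness theorem of \citep{Iem,IemT}.

\subsection{Counterexamples to the printed statement}\label{sec-counter}
We finally show that each of our departures from \citep[Theorem~4.15]{Moj} is
needed. The first example refutes its implication $2\to1$ in every finite language
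with at least one parameter and one variable.

\begin{example}\label{ex-finite}
Let $\parr$ be finite and nonempty, let $\pi:=\bigwedge\parr$, and put
\[
A:=\pi\to(x\vee\neg x),\qquad B:=(\pi\to x)\vee(\pi\to\neg x).
\]
Suppose that $C\vdash\theta(A)$ with $C\in\NP$. The formula $C\wedge\pi$ is equivalent
to $\bot$ or to $\pi$. In both cases it proves $\theta(x)$ or $\neg\theta(x)$; for
$\pi$, replace all parameters by $\top$ and use the disjunction property of $\IPC$.
Hence $C\vdash\theta(B)$, and so $A\adm B$.

A derivation of $A\rhd B$ in $\AR$ would remain a derivation after a new parameter
$q$ is added to the language. Apply Lemmas~\ref{sound} and~\ref{classes} in the larger
language, with $\theta(x):=q$ and $C:=\theta(A)$, which is a $\NNIL$ formula. We
obtain
\[
\pi\to(q\vee\neg q)\ \vdash\ (\pi\to q)\vee(\pi\to\neg q).
\]
This fails in the tree with a root of empty colour and two leaves, one forcing $\pi$
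and $q$, the other forcing $\pi$ but not $q$. So $\AR\nvdash A\rhd B$.
\end{example}

\begin{example}\label{ex-good}
An $\AR$-model is called \emph{good} in \citep{Moj} if every finite set of nodes that
force $X\subseteq\parr$ lies above a base node of colour exactly $X$. Taking the root
and $X=\emptyset$, we see that the root of a good model forces no parameter. So
$\bot$ is valid in every good $\AR$-model of a parameter $p$, although $p\adm\bot$
fails with $C:=p$. The gap is at the end of the proof of
\citep[Theorem~4.12]{Moj}: the theory constructed there to witness goodness need not
include the root theory, so it need not be a node of the model.
\end{example}

\begin{example}\label{ex-inj}
The definition of subextendibility in \citep{Moj} uses injective maps where we use
$\preceq$. With that definition the implication $1\to3$ fails. Let $\CC$ consist of
the trees that force $p$, together with those that have no chain of three nodes
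forcing $p$. This class is stable, and it is subextendible in the injective sense.
Put
\[
A_0:=\neg x\vee\bigl(\neg x\to(y\vee\neg y)\bigr),\qquad
B_0:=\neg x\vee(\neg x\to y)\vee(\neg x\to\neg y).
\]
From $\mathsf V$ with $G=\neg x$, and Disj, we get $A_0\rhd B_0$. Then Mont and Disj
give $(p\vee(p\to A_0))\rhd(p\vee(p\to B_0))$. The left side is valid in $\CC$, since
$A_0$ holds at any node whose strict successors are all leaves. The right side fails
in the following member of $\CC$: a root forcing no atom, above it one node with
valuation $\{p\}$, and above that three leaves with valuations $\{p\}$, $\{p,x\}$ and
$\{p,y\}$.
\end{example}

For classes closed under bisimilarity, and for formulas as in Theorem~\ref{proj},
injectivity makes no difference; compare \citep[Lemma~3.4]{Moj}. Indeed, suppose that
$f$ witnesses $L\preceq K$, and let $r$ be the root of $L$. Give each node $u$ of $L$
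the valuation of $f(u)$, and attach a copy of $K_{f(u)}$ directly above $u$. The
resulting tree is bisimilar to $K_{f(r)}$, and $L$ maps into it injectively.

\end{document}
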